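# Pronormal Hall subgroups from a local condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Revin and Vdovin proved that if a finite group $G$ has a Hall $\pi$-subgroup, then every normal subgroup of $G$ has a Hall $\pi$-subgroup that is pronormal in $G$. We give a short proof that uses neither their Frattini argument for Hall subgroups nor their existence criterion. We replace the hypothesis by a weaker condition on single $2$- and $3$-elements, which turns out to be necessary and sufficient.

## 1. Introduction

All groups are finite, $\pi$ is a set of primes, and "Hall subgroup" means Hall $\pi$-subgroup. We write $G\in E_\pi$ if $G$ has one. A subgroup $H$ is *pronormal* in $G$ if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for every $g\in G$.

**Theorem 1** (Revin–Vdovin [1]). *If $G\in E_\pi$ and $A\trianglelefteq G$, then $A$ has a Hall subgroup that is pronormal in $G$.*

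### The known proof

The only proof I know is that of [1]. It starts from two results on simple groups: the count of their classes of Hall subgroups [4], and the pronormality of these subgroups [5]. The passage to arbitrary groups takes three papers.

1. The existence criterion [3] shows that if $G\in E_\pi$, then the group of automorphisms induced by $G$ on each composition factor is in $E_\pi$.
2. The Frattini argument [2] gives a Hall subgroup $H$ of $A$ with $G=AN_G(H)$. Its proof uses step 1, the solvability of outer automorphism groups of simple groups, the class count for almost simple groups, and an induction.
3. A second induction in [1] deduces Theorem 1 from step 2 and [5].

### What is new

Call an element a *test element* if it is a $\pi$-element of order $2^a$ or $3^a$ with $a\ge0$. In particular, the identity is a test element.

**Theorem 2.** *Let $A\trianglelefteq G$. Then $A$ has a Hall subgroup that is pronormal in $G$ if and only if*

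$$\text{every test element of $G$ normalizes some Hall subgroup of $A$.}\tag{$*$}$$

Theorem 1 follows at once. If $G\in E_\pi$, then by Sylow's theorem each test element lies in a Hall subgroup $T$ of $G$, and so normalizes the Hall subgroup $T\cap A$ of $A$. Theorem 2 is strictly more general: $(*)$ holds for $G=A\times Y$ with $A\in E_\pi$ and $Y\notin E_\pi$.

The weaker hypothesis is what simplifies the proof. The property $E_\pi$ is not inherited by subgroups, which is why the known proof needs step 1. Condition $(*)$ concerns one element at a time, so it applies directly inside the normalizer of a simple factor. Steps 1 and 2 are then unnecessary, and two short lemmas and one induction suffice (Section 3). The Frattini argument becomes a consequence.

The paper [1] quotes the theorem of [5] on simple groups. A reader who does the same can stop after Section 3. To avoid assuming any pronormality theorem, Section 4 derives it from the published lists of Hall subgroups and Sylow normalizers. Like the known proof, ours depends on the classification of finite simple groups.

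**Credit.** Lemma 3 is a variant of [1, Lemma 16]. In Lemma 4, the observation on permutation groups of degree at most $4$ comes from [3, Lemma 10], and the product construction appears in [2]. Section 4 follows the strategy of [5], but treats the linear, unitary and symplectic cases together.

## 2. Tools

We use two textbook facts.

* If $H$ is a Hall subgroup of $G$ and $N\trianglelefteq G$, then $H\cap N$ and $HN/N$ are Hall subgroups of $N$ and $G/N$.
* (Schur–Zassenhaus, Chunikhin.) A *$\pi$-separable* group, that is, one with a normal series whose factors are $\pi$- or $\pi'$-groups, has exactly one conjugacy class of Hall subgroups. Its subgroups are also $\pi$-separable, so its Hall subgroups are pronormal.

We also use two facts about a nonabelian simple group $S\in E_\pi$.

**Fact A.** *The number $k$ of conjugacy classes of Hall subgroups of $S$ is a $\pi$-number and lies in $\{1,2,3,4,9\}$. If $k=9$, then $\operatorname{Aut}(S)$ fixes one of the classes.*

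This is [4, Theorem 1.1 and Lemma 8.2]. The known proof also uses both assertions, in the proof of [3, Lemma 10].

**Fact B.** *The Hall subgroups of $S$ are pronormal in $S$.*

This is [5, Theorem 1], and it is reproved in Section 4.

## 3. Proof of Theorem 2

**Lemma 3.** *Let $B\trianglelefteq G$, and let $H$ be a $\pi$-subgroup of $G$ such that $V=H\cap B$ is a Hall subgroup of $B$. If $V$ is pronormal in $G$ and $HB/B$ is pronormal in $G/B$, then $H$ is pronormal in $G$.*

*Proof.* Let $g\in G$, $J=\langle H,H^g\rangle$ and $N=N_J(V)$. As $V$ is pronormal, some $J$-conjugate $H_1$ of $H^g$ satisfies $H_1\cap B=V$. Then $\langle H,H_1\rangle\le N$. As $HB/B$ is pronormal, some $N$-conjugate $H_2$ of $H_1$ satisfies $H_2B=HB$.

Thus $H$ and $H_2$ lie in $N\cap HB=H(N\cap B)$. The normal series
$$1\le V\le N\cap B\le H(N\cap B)$$
shows that this group is $\pi$-separable. In it, $H$ and $H_2$ have the $\pi'$-index $|N\cap B:V|$. So they are conjugate in it, and hence in $J$. ∎

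Note that test elements lift to test elements under surjective homomorphisms: to lift a $p$-element, take the $p$-part of any preimage.

**Lemma 4.** *Let $B$ be a minimal normal subgroup of $G$ such that $(G,B)$ satisfies $(*)$. Then $B$ has a Hall subgroup that is pronormal in $G$.*

*Proof.* If $B$ is abelian, its unique Hall subgroup is normal in $G$. Otherwise $B=S_1\times\dots\times S_n$, where the $S_i$ are nonabelian simple groups permuted transitively by $G$. Put $S=S_1$ and $X=N_G(S)$. By $(*)$ we have $S\in E_\pi$, and $X$ permutes the $k$ conjugacy classes of Hall subgroups of $S$.

*The group $X$ fixes a class.* Suppose not. By Fact A, $k$ is a $\pi$-number and $2\le k\le4$. So $X$ is transitive or has two orbits of length $2$. In both cases some $x\in X$ fixes no class, because a finite group is neither the union of the conjugates of a proper subgroup nor the union of two proper subgroups.

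The permutation induced by $x$ has cycle type $(2)$, $(3)$, $(4)$ or $(2,2)$. Its order is therefore a prime power dividing $k$, and we may choose $x$ to be a test element. By $(*)$, $x$ normalizes a Hall subgroup $W$ of $B$. It then normalizes the Hall subgroup $W\cap S$ of $S$, a contradiction.

*Construction.* Take $U$ in a class fixed by $X$. Any two $G$-conjugates $U^a,U^b$ lying in the same $S_i$ are conjugate in $S_i$. This is clear if $U=1$. Otherwise $S^a=S^b=S_i$, so $ba^{-1}\in X$. Hence $U^{ba^{-1}}=U^s$ for some $s\in S$, and $U^b=(U^a)^{s^a}$.

Choose a $G$-conjugate $U_i\le S_i$ of $U$ for each $i$. Then $V=U_1\times\dots\times U_n$ is a Hall subgroup of $B$. For $g\in G$ we have $V^g=U_1'\times\dots\times U_n'$, where $U_i'\le S_i$ is a $G$-conjugate of $U$ and hence an $S_i$-conjugate of $U_i$. By Fact B, $U_i'=U_i^{x_i}$ for some $x_i\in\langle U_i,U_i'\rangle$. The element $x_1\cdots x_n\in\langle V,V^g\rangle$ conjugates $V$ to $V^g$. ∎

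*Proof of Theorem 2.* Assume $(*)$ and use induction on $|A|$, the case $A=1$ being trivial. Let $B\le A$ be a minimal normal subgroup of $G$. Taking intersections and images of Hall subgroups, we see that $(G,B)$ and $(G/B,A/B)$ satisfy $(*)$. By Lemma 4, $B$ has a Hall subgroup $V$ that is pronormal in $G$. By induction, $A/B$ has a Hall subgroup $K/B$ that is pronormal in $G/B$.

Every $G$-conjugate of $V$ is a $B$-conjugate, by pronormality, so $K=BN_K(V)$. The factors of the normal series
$$1\le V\le N_B(V)\le N_K(V)$$
are therefore a $\pi$-group, a $\pi'$-group and the $\pi$-group $K/B$. Hence $N_K(V)$ has a Hall subgroup $H$, and it satisfies $H\cap B=V$ and $HB=K$. Since $|A:H|=|A:K|\,|B:V|$, it is a Hall subgroup of $A$. By Lemma 3 it is pronormal in $G$.

Conversely, let $H$ be a Hall subgroup of $A$ that is pronormal in $G$. Then $G=AN_G(H)$, so $|G:N_G(H)|=|A:N_A(H)|$ is a $\pi'$-number. By Sylow's theorem every test element lies in a conjugate of $N_G(H)$, which gives $(*)$. ∎

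For $G\in E_\pi$, the equality $G=AN_G(H)$ just obtained is the Frattini argument of [2].

## 4. Fact B from the subgroup lists

This section uses Lemma 3 and nothing else from Section 3. Let $H$ be a proper Hall subgroup of a nonabelian simple group $S$. We may take $\pi$ to be the set of prime divisors of $|H|$.

### The data

We quote the following structural results. They are also collected in [5, Lemmas 11, 12, 14–16, 18–20 and 26(1),(2)].

**(D1)** If $6\nmid|H|$, then $H$ has a Sylow tower [7, Theorem B], [8, Lemma 5.1 and Theorem 5.2].

**(D2)** If $S$ is of Lie type and its characteristic lies in $\pi$, then $H$ is parabolic or lies in a Borel subgroup [9, Theorem 3.3]. The Tits group is counted as sporadic.

**(D3)** In all other cases, let $P$ be a Sylow $2$-subgroup of $H$. Then either $N_S(P)=P$, or $S$ appears in the table below, with $q$ a power of a prime outside $\pi$. The list and the normalizers are from [10]. The Hall subgroups are from [11, Theorem 4.1] and [4, Lemmas 3.1, 4.3, 4.4 and 7.3]. Row 4 also uses [8, Lemma 3.13].

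| Row | $S$ | Structure |
|---|---|---|
| 1 | $J_2$, $J_3$, $Suz$, $HN$ | No such $H$ exists. |
| 2 | $J_1$ | $H$ is $2\times \mathrm{Alt}_4$, $2^3{:}7{:}3$, or the maximal subgroup $2\times \mathrm{Alt}_5$. |
| 3 | $\mathrm{PSL}_2(q)$, $q\equiv\pm3\pmod 8$ | $N_S(P)\cong \mathrm{Alt}_4$. The group $H$ is dihedral, $\mathrm{Alt}_4$ or $\mathrm{Alt}_5$. |
| 4 | $E_6(q)$, ${}^2E_6(q)$ | $\langle H,N_S(P)\rangle\le N_S(T)$ for a maximal torus $T$ such that $N_S(T)/T$ is a $\pi$-group. |
| 5 | $\mathrm{PSp}_{2m}(q)$, $m\ge2$, $q\equiv\pm3\pmod 8$ | $N_S(P)/P$ has order $3^t$, where $t$ is the number of ones in the binary expansion of $m$. The group $H$ lies in the image of $\mathrm{Sp}_2(q)\wr\mathrm{Sym}_m$, the stabilizer of an orthogonal decomposition into planes. |
| 6 | $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$, $n\ge3$, $n\ne4$ | $N_S(P)=P\times C$ with $C$ of odd order. The group $H$ permutes the summands of a direct decomposition of the natural module into lines and planes, orthogonal in the unitary case. The number of lines is $0$, $1$, $3$ or $n$. |

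### The proof

We use two observations, valid for a Hall subgroup $H$ of any group $G$.

**(a)** *If $H$ has a Sylow tower, then it is pronormal.* Indeed, Hall subgroups with Sylow towers for the same ordering of the primes are conjugate [6, Theorem A1]. Apply this in $\langle H,H^g\rangle$.

**(b)** *Let $P\le H$ be a Sylow subgroup of $G$. If $H$ is pronormal in a subgroup containing $\langle H,N_G(P)\rangle$, then $H$ is pronormal in $G$.* Indeed, let $g\in G$ and $J=\langle H,H^g\rangle$. Sylow's theorem gives $x\in J$ with $gx\in N_G(P)$. Then $H$ and $H^{gx}$ are conjugate in $\langle H,H^{gx}\rangle\le J$.

In particular, (b) applies whenever $\langle H,N_G(P)\rangle$ is $\pi$-separable. This settles (D2): take $P$ for the defining characteristic, so that $\langle H,N_S(P)\rangle$ is $H$ or a Borel subgroup. It also settles the case $N_S(P)=P$, row 4, and the case $H\cong\mathrm{Alt}_5$ of row 3, where $N_S(P)\le H$. Observation (a) and the pronormality of maximal subgroups settle (D1), row 2 and the rest of row 3. In particular, Fact B holds for $\mathrm{PSL}_2(q)$.

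For rows 5 and 6, let $G$ be the corresponding group $\mathrm{Sp}_{2m}(q)$, $\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$. Replace $H$ by a Hall subgroup of its preimage, which is $\pi$-separable, and let $P$ be a Sylow $2$-subgroup of this new $H$. It suffices to prove that $H$ is pronormal in $G$.

Let $K\le G$ be the subgroup fixing every summand of the given decomposition. Let $L\le K$ be the direct product of the groups $\mathrm{SL}_2(q)\cong\mathrm{SU}_2(q)\cong\mathrm{Sp}_2(q)$ acting on the planes. Both $K$ and $L$ are normalized by $H$. By (b), the following two claims complete the proof.

**Claim 1: $N_G(P)\le PK$.**

In row 5, after conjugating in the wreath product, we have $P=Q_8\wr R$. Here $R$ is a Sylow $2$-subgroup of $\mathrm{Sym}_m$, and it has $t$ orbits. Take an element of order $3$ in $\mathrm{SL}_2(q)$ normalizing $Q_8$, and embed it diagonally along each orbit in turn. The resulting $t$ elements generate a subgroup of order $3^t$ in $N_K(P)$. Since $|N_G(P):P|=3^t$, the claim follows.

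In row 6, the elements of odd order in $N_G(P)$ centralize $P$ modulo $Z(G)$, so they centralize $P$ by coprime action. Hence $N_G(P)=PC_G(P)$. Let $E$ consist of the elements of $K$ acting as $\pm1$ on each summand. It is a $2$-group normalized by the Sylow subgroup $P$, so $E\le P$. It contains the negation of any one plane and of any two lines. As the number of lines is not $2$, the group $E$ acts on distinct summands by distinct characters. Thus $C_G(P)\le C_G(E)\le K$.

**Claim 2: $H$ is pronormal in $HK$.**

The group $V=H\cap L$ is a product of Hall subgroups of the factors $\mathrm{SL}_2(q)$. Each contains the centre of its factor, and so is pronormal in that factor by the case of $\mathrm{PSL}_2(q)$. Conjugating factor by factor shows that $V$ is pronormal in $L$.

On each factor, $K$ induces a subgroup of $\mathrm{PGL}_2(q)$, so $K/C_K(L)L$ is a $2$-group. Since $2\in\pi$, this gives $HK=HC_K(L)L$. As $HC_K(L)$ normalizes $V$, every $HK$-conjugate of $V$ is an $L$-conjugate. Hence $V$ is pronormal in $HK$.

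Finally, $K/L$ is abelian, so $HK/L$ is $\pi$-separable and $HL/L$ is pronormal in it. Lemma 3 now shows that $H$ is pronormal in $HK$. ∎
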